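\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\floatstyle{boxed}
\newfloat{Algorithm}{h}{alg}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}

\title{Algorithms for Brascamp-Lieb inequalities,\\ via lattice basis reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Gurvits, Oliveira and Wigderson proved that three problems about a Brascamp-Lieb (BL) datum can be solved in time polynomial in its bit length, the common denominator of its exponents and the inverse accuracy: (1) deciding feasibility, (2) finding a violated subspace inequality, and (3) approximating the BL constant. Their proof reduces to operator scaling and then calls two different algorithms, both analyzed with invariant theory.

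We give a short direct proof, including the bit complexity. It uses one iteration on an $n\times n$ integer matrix. If the iteration stops early, the matrix gives the BL constant. If it does not, we compute a reduced basis of $\Z^n$ for the inverse of the matrix and sort the basis by length. Some initial segment then spans a subspace whose inequality is violated. The analysis consists of three elementary lemmas about determinants, which also bound the size of the BL constant and its modulus of continuity.
\end{abstract}

\section{Introduction}

We first recall the Brascamp-Lieb inequalities and state the theorem of \cite{GGOW18} that we reprove. We then review what its existing proofs require. The introduction ends with the complete new algorithm and the three facts behind its analysis.

\subsection{Brascamp-Lieb data: basic notions}

A \emph{BL datum} $(\bB,\bp)$ consists of linear maps $B_j:\R^n\to\R^{n_j}$ and exponents $p_j\ge0$, for $1\le j\le m$. Its \emph{BL constant} is the least $\BL(\bB,\bp)\in(0,\infty]$ such that
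\begin{equation}\label{eq:BL}
\int_{\R^n}\prod_j f_j(B_jx)^{p_j}\,dx\ \le\ \BL(\bB,\bp)\prod_j\Big(\int_{\R^{n_j}}f_j\Big)^{p_j}
\end{equation}
for all integrable $f_j\ge0$. The datum is \emph{feasible} if this constant is finite. Indices with $p_jn_j=0$ play no role, and we discard them. Dilating all the $f_j$ shows that feasibility requires
\begin{equation}\label{eq:scaling}
\sum_j p_jn_j=n .
\end{equation}
This equation can be checked directly, and when it fails it is itself a violated linear constraint on $\bp$. As in \cite[Section 4]{GGOW18}, we assume it from now on. Call a subspace $V\subseteq\R^n$ \emph{violating} if
\[
\dim V>\sum_j p_j\dim(B_jV).
\]
Bennett, Carbery, Christ and Tao \cite{BCCT} showed that a datum is feasible exactly when it has no violating subspace. We do not assume this criterion; for rational data it will follow from our proof.

A \emph{scaling} of $\bB$ is a tuple $B_j'=C_j^{-1}B_jC$, where $C$ and the $C_j$ are invertible. A datum is \emph{geometric} if $B_jB_j^\top=I$ for all $j$ and $\sum_jp_jB_j^\top B_j=I$. Geometric data have constant $1$ \cite{Ball,Barthe}.

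\paragraph{\textit{Conventions}}
The input matrices are rational, of total binary length $b$, so that $b\ge n\sum_jn_j$. The exponents are $p_j=c_j/d$ with positive integers $c_j,d$. Without loss of generality, the accuracy $\eps$ is the reciprocal of a positive integer. Running times count bit operations. Logarithms are natural, $\preceq$ is the positive semidefinite order, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

\subsection{The main theorem: known proofs and the new one}

The following statement combines the two algorithmic theorems of \cite{GGOW18}.

\begin{theorem}[Theorems 1.2 and 1.5 of \cite{GGOW18}]\label{thm:main}
Given $(\bB,\bp)$ and $\eps$, a deterministic algorithm decides in time $\poly(b,d,1/\eps)$ whether the datum is feasible, and produces the following output.
\begin{description}
\item[Infeasible case:] A basis of a violating subspace.
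\item[Feasible case:] A rational number $\beta$ with $\beta\le\BL(\bB,\bp)\le(1+\eps)\beta$, and an almost geometric scaling $\bB'$, namely one with
\[
B_j'B_j'^\top=I\ \text{ for all } j,\qquad
\Big\|\sum_jp_jB_j'^\top B_j'-I\Big\|_F\le\eps,\qquad
\BL(\bB',\bp)\le1+\eps .
\]
\end{description}
\end{theorem}

Taking $\eps=1$ gives membership and separation oracles for the BL polytope, the set of feasible $\bp$, in time $\poly(b,d)$.

\paragraph{\textit{Earlier proofs}}
The proof in \cite{GGOW18} turns the datum into a completely positive operator on matrices of order $n^2d$. It obtains the constant from Gurvits' operator scaling algorithm \cite{Gur}. The analysis of that algorithm in \cite{GGOW16} uses the polynomial invariants of matrix tuples to bound the capacity, and needs a separate study of truncation errors. The violating subspace comes from a second algorithm, due to Ivanyos, Qiao and Subrahmanyam \cite{IQS}, which works with blow-ups of matrix spaces and Wong sequences.

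Two later algorithms can replace \cite{IQS}. Hamada and Hirai \cite{HH} optimize over a CAT(0) space and control bit lengths by a $p$-adic method. Franks, Soma and Goemans \cite{FSG}, whose aim is closest to ours, extract the subspace from a scaling algorithm. They introduce a scaling problem with majorized marginals and perturb its objective. They then round an approximate subspace, using a stability theorem and a bound on the bit length of the exact subspace.

The recent algorithms for noncommutative rank in \cite{CGGRT,DSW} give further routes to the membership test, through the same reduction. Hirai \cite{Hirai} treats approximate membership in BL polytopes directly, but without a bound on bit lengths.

\paragraph{\textit{The new proof}}
Our main observation is that lattice basis reduction turns any Gaussian with a sufficiently large ratio in \eqref{eq:BL} into an \emph{exactly} violating subspace. No approximate subspace is ever formed. Read in the contrapositive, the same observation bounds the constant of a feasible datum. So one short lemma replaces both the invariant theory and the second algorithm.

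We use two classical theorems. The first is also the starting point of \cite{GGOW18}, and serves only to express the BL constant in terms of matrices.

\begin{theorem}[Lieb \cite{Lieb}; see also Theorem 1.9 of \cite{BCCT}]\label{thm:lieb}
If all the $B_j$ are surjective, then, as an equality in $(0,\infty]$,
\[
\BL(\bB,\bp)^2=\sup_{X_1,\dots,X_m\succ0}\ \frac{\prod_j(\det X_j)^{p_j}}{\det\big(\sum_jp_jB_j^\top X_jB_j\big)} .
\]
\end{theorem}

The second is the textbook form of basis reduction. Its short proof is recalled in Appendix~\ref{app:lll}.

\begin{theorem}[Lenstra, Lenstra and Lov\'asz \cite{LLL}; see also Theorem 6.4 of \cite{Sch}]\label{thm:lll}
Given a rational $n\times n$ matrix $A\succ0$, one can find in polynomial time a basis $v_1,\dots,v_n$ of $\Z^n$ with
\[
\prod_k v_k^\top Av_k\le2^{n(n-1)/2}\det A .
\]
\end{theorem}

\subsection{The algorithm and its three properties}

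If some $B_j$ is not surjective, then $V=\R^n$ is violating by \eqref{eq:scaling}, and we output it. So assume from now on that all the $B_j$ are surjective. For an $n\times n$ matrix $K\succ0$, define
\begin{gather*}
F(K)=\log\det K-\sum_jp_j\log\det(B_jKB_j^\top),\\
S(K)=\sum_jp_jB_j^\top(B_jKB_j^\top)^{-1}B_j,\qquad
g(K)=\tr\big[(KS(K)-I)^2\big].
\end{gather*}
We will see that $\sup F=2\log\BL(\bB,\bp)$, and that $g(K)$ measures how far the scaling determined by $K$ is from being geometric. The algorithm increases $F$. In its description, $\lfloor\cdot\rfloor$ acts entrywise.

\begin{Algorithm}[H]
\textbf{Input}: A datum $(\bB,\bp)$ and an accuracy $\eps$.
\begin{enumerate}
\item Set $N=2n^2d/\eps$, \ $L=16n^2N^2$, \ $T=2bL$, \ and $K=L\cdot I$.
\item Repeat $T$ times: if $g(K)\le1/N^2$, return ``feasible'' and $K$; otherwise set
\[
K\ \leftarrow\ \big\lfloor(2n+1)K-KS(K)K\big\rfloor+nI .
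\]
\item Apply Theorem~\ref{thm:lll} to $K^{-1}$, and sort the basis by increasing $v_k^\top K^{-1}v_k$. Test the subspaces $\spn(v_1,\dots,v_k)$, and return ``infeasible'' and one that is violating.
\end{enumerate}
\caption{Scaling followed by basis reduction}\label{alg}
\end{Algorithm}

The analysis rests on the following facts.
\begin{enumerate}
\item \emph{Large potential} (Lemma~\ref{lem:lattice}). For integer data, Step 3 succeeds whenever $F(K)>n^2$.
\item \emph{Small distance} (Lemma~\ref{lem:near}). If $g(K)$ is small, then $F(K)$ is close to $\sup F$.
\item \emph{Progress} (Lemma~\ref{lem:step}). If $g(K)$ is not small, the update increases $F$ by an inverse polynomial amount.
\end{enumerate}

\paragraph{\textit{Sources of the ideas}}
The outline, in which a bounded potential makes steady progress, comes from \cite{LSW,Gur,GGOW16,GGOW18}. The potential $F$ is known; see \cite{SVY}, which builds on \cite{BCCT}. Our update is a damped and rounded relative of the iteration $K\leftarrow S(K)^{-1}$, which is one round of the alternating algorithm of \cite{GGOW18} and was studied by Weber and Sra \cite{WS}. It can also be viewed as a linearized step of the geodesic gradient method of \cite{BFGOWW}.

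The greedy selection of vectors and the summation by parts in Lemma~\ref{lem:lattice} come from the finiteness proof in \cite{BCCT}, which B\'enard and He \cite{BH} made effective. That proof uses an orthonormal eigenbasis and bounds certain determinants below by compactness. We use a reduced lattice basis instead, so these determinants are nonzero integers. We have not found this step in earlier work, although integrality is known to control the constants of discrete BL inequalities \cite{CDKSY}. Estimates like Lemma~\ref{lem:near} are known for operators \cite{GGOW16} and for general group actions \cite{BFGOWW}; there we contribute only a direct proof.

\paragraph{\textit{Dictionary}}
The table shows what replaces each part of the original argument.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Proof in \cite{GGOW18}} & \textbf{This proof}\\ \hline
Reductions to rectangular and square operators & Not needed\\ \hline
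Capacity bound from invariant theory & Lemma~\ref{lem:lattice}\\ \hline
Algorithm of \cite{IQS} & Lemma~\ref{lem:lattice} again\\ \hline
Capacity of almost doubly stochastic operators & Lemma~\ref{lem:near}\\ \hline
Progress per step and analysis of truncation & Lemma~\ref{lem:step}\\ \hline
\end{tabular}
\end{center}

\paragraph{\textit{Organization of the paper}}
Section~\ref{sec:prelim} collects routine facts. Sections~\ref{sec:lattice}, \ref{sec:near} and \ref{sec:compute} each prove one of the three lemmas, and Section~\ref{sec:compute} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:cor} derives the size and continuity bounds of \cite{GGOW18}. Section~\ref{sec:open} lists open questions.

\section{Basic properties of the potential}\label{sec:prelim}

This section verifies three standard facts and fixes notation.

\paragraph{\textit{A violating subspace certifies infeasibility}}
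Let $V$ be a subspace and $0<t\le1$. Let $E$ be a box centered at the origin, with sides of length $1$ along $V$ and of length $t$ along $V^\perp$. In \eqref{eq:BL}, let $f_j$ be the indicator function of $B_jE$. The left side is at least $t^{n-\dim V}$. The set $B_jE$ has diameter $O(1)$ and lies within distance $O(t)$ of $B_jV$, so its volume is $O(t^{n_j-\dim B_jV})$. By \eqref{eq:scaling}, the product on the right is $O(t^{n-\sum_jp_j\dim B_jV})$. If $V$ is violating, letting $t\to0$ shows that the constant is infinite. This argument does not use surjectivity.

\paragraph{\textit{The potential computes the constant}}
For a $k\times k$ matrix $M\succeq0$,
\[
\sup_{X\succ0}\big(\log\det X-\tr(XM)+k\big)=-\log\det M .
\]
For $M\succ0$ this is $\log x\le x-1$ applied to the eigenvalues of $XM$, with equality at $X=M^{-1}$. For singular $M$ both sides are $+\infty$. Now consider
\[
\log\det K+\sum_jp_j\log\det X_j-\sum_jp_j\tr(X_jB_jKB_j^\top)+n .
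\]
Its supremum over $K$ is the logarithm of the ratio in Theorem~\ref{thm:lieb}. By \eqref{eq:scaling}, its supremum over the $X_j$ is $F(K)$. Hence
\begin{equation}\label{eq:sup}
2\log\BL(\bB,\bp)=\sup_{K\succ0}F(K).
\end{equation}
Equation \eqref{eq:scaling} also shows that $F(tK)=F(K)$ for all $t>0$.

\paragraph{\textit{The scaling determined by $K$}}
The potential of a scaling $B_j'=C_j^{-1}B_jC$ is
$F'(Y)=F(CYC^\top)-\log\det(CC^\top)+\sum_jp_j\log\det(C_jC_j^\top)$. Therefore
\begin{equation}\label{eq:change}
\BL(\bB',\bp)=\BL(\bB,\bp)\cdot|\det C|^{-1}\prod_j|\det C_j|^{p_j}.
\end{equation}
Given $K\succ0$, choose $C$ and $C_j$ with $CC^\top=K$ and $C_jC_j^\top=B_jKB_j^\top$. We call the resulting $\bB'$ a \emph{normalization at $K$}. It satisfies
\begin{equation}\label{eq:normal}
B_j'B_j'^\top=I,\qquad F'(Y)=F(CYC^\top)-F(K),\qquad \BL(\bB,\bp)=e^{F(K)/2}\BL(\bB',\bp).
\end{equation}
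The symmetric matrix $G=\sum_jp_jB_j'^\top B_j'-I=C^\top S(K)C-I$ is similar to $KS(K)-I$. Moreover, $G+I$ is positive semidefinite with trace $\sum_jp_jn_j=n$. Thus
\begin{equation}\label{eq:G}
\|G\|_F^2=g(K),\qquad \tr G=0,\qquad -I\preceq G\preceq(n-1)I .
\end{equation}

\section{Finding a violating subspace}\label{sec:lattice}

In this section we prove the main lemma. It applies to any matrix of large potential, however that matrix was obtained.

\begin{lemma}[\textbf{Large potential}]\label{lem:lattice}
Let the $B_j$ be integer matrices, and let $K\succ0$ be rational with $F(K)>n^2$. Let $v_1,\dots,v_n$ be the basis given by Theorem~\ref{thm:lll} for $K^{-1}$, sorted by increasing $v_k^\top K^{-1}v_k$. Then one of the subspaces $V_k=\spn(v_1,\dots,v_k)$ is violating.
\end{lemma}

\begin{proof}
Put $\lambda_k=1/(v_k^\top K^{-1}v_k)$. Then $\lambda_1\ge\dots\ge\lambda_n$, and
\begin{equation}\label{eq:num}
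\det K\le2^{n(n-1)/2}\prod_k\lambda_k .
\end{equation}
By Cauchy-Schwarz, $(v_k^\top x)^2\le(v_k^\top K^{-1}v_k)(x^\top Kx)$ for all $x$. In other words $K\succeq\lambda_kv_kv_k^\top$, and so $K\succeq\frac1n\sum_k\lambda_kv_kv_k^\top$.

For each $j$, let $J_j$ be the set of $k$ with $\dim B_jV_k>\dim B_jV_{k-1}$, where $V_0=0$. The vectors $B_jv_k$ with $k\in J_j$ form a basis of $\R^{n_j}$. They are integer vectors, so their determinant has absolute value at least $1$. Keeping only these terms of the sum gives
\begin{equation}\label{eq:den}
\det(B_jKB_j^\top)\ \ge\ \det\Big(\frac1n\sum_{k\in J_j}\lambda_k(B_jv_k)(B_jv_k)^\top\Big)\ \ge\ n^{-n_j}\prod_{k\in J_j}\lambda_k .
\end{equation}

Let $e_k=k-\sum_jp_j\dim B_jV_k$, so that $e_0=e_n=0$. Combining \eqref{eq:num} with \eqref{eq:den} and summing by parts,
\begin{align*}
F(K)&\le\frac{n(n-1)}2\log2+n\log n+\sum_{k=1}^n(e_k-e_{k-1})\log\lambda_k\\
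&\le n^2+\sum_{k=1}^{n-1}e_k\log\frac{\lambda_k}{\lambda_{k+1}} .
\end{align*}
The logarithms in the last sum are nonnegative. Since $F(K)>n^2$, some $e_k$ is positive.
\end{proof}

\section{The constant of an almost geometric datum}\label{sec:near}

In this section we justify the stopping rule. To bound $F(Y)$, we close the gaps between consecutive eigenvalues of $Y$ one at a time, and show that $F$ drops very little each time.

\begin{lemma}[\textbf{Small distance}]\label{lem:near}
Let the $B_j$ be real matrices with $B_jB_j^\top=I$, and let $G=\sum_jp_jB_j^\top B_j-I$. If $\|G\|_F\le\delta\le1/(2nd)$, then $1\le\BL(\bB,\bp)\le e^{n^2\delta}$.
\end{lemma}

\begin{proof}
We have $F(I)=0$, so by \eqref{eq:sup} it suffices to show that $F(Y)\le2n^2\delta$ for every $Y\succ0$. Fix an orthonormal eigenbasis of $Y$, with eigenvalues $y_1\ge\dots\ge y_n$. Let $Y_k$ be obtained from $Y$ by lowering its first $k$ eigenvalues to $y_k$. Then $Y_1=Y$ and $F(Y_n)=F(y_nI)=0$. It is therefore enough to prove that $F(Y_k)-F(Y_{k+1})\le2n\delta$ for each $k<n$.

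Let $s=y_k/y_{k+1}\ge1$, and let $\Pi$ be the orthogonal projection onto the first $k$ eigenvectors. Then
\[
Y_k=Y_{k+1}+(s-1)y_{k+1}\Pi,\qquad \det Y_k=s^k\det Y_{k+1}.
\]
Put $M_j=B_jY_{k+1}B_j^\top$ and $Q_j=B_j\Pi B_j^\top$. Then $M_j\preceq y_{k+1}I$ and $0\preceq Q_j\preceq I$, so
\[
\frac{\det(B_jY_kB_j^\top)}{\det M_j}=\det\big(I+(s-1)y_{k+1}Q_j^{1/2}M_j^{-1}Q_j^{1/2}\big)\ge\det\big(I+(s-1)Q_j\big).
\]
Raising this to the power $c_j=dp_j$ and multiplying over $j$, we get
\begin{equation}\label{eq:coins}
e^{-d(F(Y_k)-F(Y_{k+1}))}\ \ge\ s^{-dk}\prod_j\prod_{q}(1-q+qs)^{c_j},
\end{equation}
where $q$ runs over the eigenvalues of $Q_j$, with multiplicity.

For each $j$ and each such $q$, toss $c_j$ coins with probability $q$ of heads, all independently. Let $Z$ be the total number of heads minus $dk$. The right side of \eqref{eq:coins} equals $\E[s^Z]$, and
\[
\E[Z]=\sum_jc_j\tr Q_j-dk=d\tr(G\Pi)\ge-nd\delta .
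\]
Bernoulli's inequality $(1+x)^r\ge1+rx$ holds for all $x>-1$ and all integers $r$. Taking $x=1/s-1$ and $r=-Z$ gives $s^Z\ge1+(1-1/s)Z$. Since $0\le1-1/s\le1$ and $nd\delta\le1/2$,
\[
\E[s^Z]\ge1-nd\delta\ge e^{-2nd\delta}.
\]
With \eqref{eq:coins}, this gives $F(Y_k)-F(Y_{k+1})\le2n\delta$.
\end{proof}

\section{Computing the constant and proving the main theorem}\label{sec:compute}

In this section we analyze one update, with its rounding, and then combine the three lemmas.

\begin{lemma}[\textbf{Progress}]\label{lem:step}
Let $K\succeq LI$ with $L\ge6$. Put $H=(2n+1)K-KS(K)K$ and $K^+=\lfloor H\rfloor+nI$. Then
\[
K\preceq K^+\preceq4nK\qquad\text{and}\qquad F(K^+)\ge F(K)+\frac{g(K)}{4n}-\frac{2n}L .
\]
\end{lemma}

\begin{proof}
Take a normalization $\bB'$ at $K$, with $C$ and $G$ as in Section~\ref{sec:prelim}, and let $\eta=1/(2n)$. Then $H=2n\,C(I-\eta G)C^\top$, so $(n+1)K\preceq H\preceq(2n+1)K$ by \eqref{eq:G}. The eigenvalues of $-\eta G$ are at least $-1/2$. We use $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, and $\log(1+x)\le x$. Together with \eqref{eq:G}, these give
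\begin{gather*}
\log\det(I-\eta G)\ge-\eta^2g(K),\\
\sum_jp_j\log\det(I-\eta B_j'GB_j'^\top)\le-\eta\tr\big(G(G+I)\big)=-\eta\,g(K).
\end{gather*}
By \eqref{eq:normal}, it follows that $F(H)-F(K)=F'(I-\eta G)\ge(\eta-\eta^2)g(K)\ge g(K)/(4n)$.

The symmetric matrix $\lfloor H\rfloor-H$ has operator norm at most $n$, and $H\succeq nLI$. Hence
\[
H\preceq K^+\preceq H+2nI\preceq(1+2/L)H .
\]
This gives $K\preceq K^+\preceq4nK$. By monotonicity of the determinant and \eqref{eq:scaling}, it also gives $F(K^+)\ge F(H)-n\log(1+2/L)\ge F(H)-2n/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg}. By Lemma~\ref{lem:step}, every iterate is an integer matrix with
\begin{equation}\label{eq:size}
LI\preceq K\preceq(4n)^TLI .
\end{equation}
Its entries therefore have $\poly(b,d,1/\eps)$ bits. Each of the at most $T$ rounds consists of $O(m)$ sums, products and inversions of rational matrices, which we perform exactly, followed by rounding. Step 3 consists of one basis reduction and at most $nm$ rank computations. So the running time is $\poly(b,d,1/\eps)$. There are two cases.

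\smallskip
\emph{The algorithm reaches Step 3.} Multiplying a row of some $B_j$ by a nonzero number changes neither $S(K)$ nor the set of violating subspaces, so it does not affect the run. For the analysis, we may thus multiply each row by the product of its denominators, and assume that all entries are integers of absolute value at most $2^b$. Hadamard's inequality then gives $\det(B_jB_j^\top)\le(n4^b)^{n_j}$. Since $n\le b$, the initial potential satisfies
\[
F(LI)=F(I)\ge-n\log(n4^b)\ge-2nb .
\]
By Lemma~\ref{lem:step}, each of the $T=32n^2bN^2$ updates adds at least
\[
\frac1{4nN^2}-\frac{2n}L=\frac1{8nN^2}.
\]
The final matrix therefore has $F(K)\ge2nb>n^2$. By Lemma~\ref{lem:lattice}, Step 3 finds a violating subspace, and so the datum is infeasible.

\smallskip
\emph{The algorithm returns $K$ in Step 2.} Let $\bB'$ be a normalization of the input datum at $K$. Then $B_j'B_j'^\top=I$ and $\|G\|_F\le1/N\le\eps$. Lemma~\ref{lem:near} with $\delta=1/N$ gives $1\le\BL(\bB',\bp)\le e^{\eps/2}\le1+\eps$. By \eqref{eq:normal}, the datum is feasible and
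\[
e^{F(K)/2}\le\BL(\bB,\bp)\le e^{\eps/2}e^{F(K)/2}.
\]

It remains to write down the outputs. Since $\sum_jc_j\le nd$, the rational number
\[
e^{dF(K)}=(\det K)^d\prod_j\det(B_jKB_j^\top)^{-c_j}
\]
has polynomial length. By bisection, compute a rational lower bound $\beta$ on its $2d$-th root that is accurate within a factor $1+\eps/6$. Then $\beta\le\BL(\bB,\bp)\le e^{2\eps/3}\beta\le(1+\eps)\beta$.

For the scaling, use Gaussian elimination to write $K=UDU^\top$ with $U$ rational and $D$ rational, positive and diagonal. Take $C=UD^{1/2}$, and obtain each $C_j$ from $B_jKB_j^\top$ in the same way. Every entry of $C$, $C_j$ and $B_j'$ is then a signed square root of a rational number of polynomial length, and we output it in that form.
\end{proof}

If a scaling with rational entries is preferred, round the square roots in $C$ up and those in the $C_j$ down, each within a factor $1+\gamma\le2$. This moves each $B_j'$ by at most $3\gamma$ in operator norm, and the cost grows only polynomially with $\log(1/\gamma)$. By \eqref{eq:change} the constant can only decrease, so $\BL(\bB',\bp)\le1+\eps$ still holds.

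\section{Size and continuity of the Brascamp-Lieb constant}\label{sec:cor}

This section is not needed for Theorem~\ref{thm:main}. It recovers the two accompanying estimates of \cite{GGOW18}. The first implies the bound $\exp(O(b\log(bd)))$ of their Theorem 1.4.

\begin{corollary}[\textbf{Upper bound}]
Every feasible datum of binary length $b$ has $\BL(\bB,\bp)\le4^b$.
\end{corollary}

\begin{proof}
The subspace $\ker B_j$ is not violating, so $n-n_j\le n-p_jn_j$, that is, $p_j\le1$. Hence $n^2\le n\sum_jn_j\le b$. Let $D_j$ be the diagonal matrix that multiplies each row of $B_j$ by the product of its denominators. The integer datum $(D_jB_j)_j$ has no violating subspace. By Lemma~\ref{lem:lattice} its potential is at most $n^2$ at every rational $K$, and by continuity at every $K$. Now \eqref{eq:sup} and \eqref{eq:change} give
\[
\BL(\bB,\bp)\le e^{n^2/2}\prod_j(\det D_j)^{p_j}\le e^{b/2}2^b\le4^b .\qedhere
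\]
\end{proof}

The second is their Theorem 1.12, with $\eps^2$ in place of $\eps^3$.

\begin{corollary}[\textbf{Continuity}]
Let $(\bB,\bp)$ be feasible, with size parameters $b$ and $d$, and let $\eps\le1/2$. There is $\rho\ge\exp(-\poly(b,d)/\eps^2)$ such that every real tuple $\mathbf A$ with $\|A_j-B_j\|\le\rho$ for all $j$ satisfies
\[
|\log\BL(\mathbf A,\bp)-\log\BL(\bB,\bp)|\le2\eps .
\]
\end{corollary}

\begin{proof}
Let $K$ be the output of Algorithm~\ref{alg}, and let $B_j'=C_j^{-1}B_jC$ be a normalization at $K$. Put $A_j'=C_j^{-1}A_jC$. Let $\sigma\ge2^{-\poly(b)}$ be the least nonzero singular value of any $B_j$. Set $\gamma=1/(4nN)$ and $\rho=\gamma\sigma(4n)^{-T/2}$. Then \eqref{eq:size} gives $\|A_j'-B_j'\|\le\gamma$, so the $n_j$ singular values of $A_j'$ lie in $[1-\gamma,1+\gamma]$.

Let $A_j''=(A_j'A_j'^\top)^{-1/2}A_j'$. Then $A_j''A_j''^\top=I$ and $\|A_j''-B_j'\|\le2\gamma$, so
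\[
\Big\|\sum_jp_jA_j''^\top A_j''-I\Big\|_F\le\frac1N+\sum_jp_j\cdot4\gamma\sqrt{n_j}\le\frac2N .
\]
By Lemma~\ref{lem:near}, both $\log\BL(\mathbf A'',\bp)$ and $\log\BL(\bB',\bp)$ lie in $[0,\eps]$. By \eqref{eq:change}, $\log\BL(\mathbf A',\bp)$ differs from the first of these by at most $2n\gamma\le\eps$. The same formula gives $\BL(\mathbf A,\bp)/\BL(\bB,\bp)=\BL(\mathbf A',\bp)/\BL(\bB',\bp)$, and the claim follows.
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

We obtained membership, separation and approximation of the BL constant from one integer iteration and one basis reduction. Integrality enters twice: that of the matrices in Lemma~\ref{lem:lattice}, and that of the numbers $dp_j$ in Lemma~\ref{lem:near}. Two questions of \cite{GGOW18} are not settled by this argument.
\begin{enumerate}
\item Can the running time be made polynomial in $\log d$? The threshold $n^2$ in Lemma~\ref{lem:lattice} does not depend on $d$. For separation it would therefore suffice to find a matrix of potential above $n^2$, whenever one exists, in time $\poly(b,\log d)$.
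\item Can linear functions be optimized over BL polytopes in polynomial time? By the ellipsoid method, a positive answer to the first question would imply this.
\end{enumerate}

\appendix

\section{Basis reduction}\label{app:lll}

For completeness we recall the argument of \cite{LLL}.

\begin{proof}[Proof of Theorem~\ref{thm:lll}]
After multiplying $A$ by a positive integer, we may assume it is integral. Work with the inner product $x^\top Ay$ and its norm $|\cdot|$. For a basis $v_1,\dots,v_n$ of $\Z^n$, write its Gram-Schmidt decomposition as $v_i=w_i+\sum_{l<i}\mu_{il}w_l$. The number $\Delta_k=\prod_{i\le k}|w_i|^2$ is the Gram determinant of $v_1,\dots,v_k$. So it is a positive integer, and $\Delta_n=\det A$. Start with the standard basis and repeat two steps.
\begin{enumerate}
\item[(i)] For $i=2,\dots,n$ and $l=i-1,\dots,1$, subtract from $v_i$ an integer multiple of $v_l$ so that $|\mu_{il}|\le1/2$. This changes none of the $w_i$.
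\item[(ii)] If $|w_i|^2>2|w_{i+1}|^2$ for some $i$, swap $v_i$ and $v_{i+1}$ for one such $i$. Otherwise stop.
\end{enumerate}
A swap replaces $w_i$ by $w_{i+1}+\mu_{i+1,i}w_i$. It therefore multiplies $\Delta_i$ by at most $3/4$ and leaves the other $\Delta_k$ unchanged. So the number of rounds is polynomial, and no $\Delta_k$ ever grows.

After (i) we have $|v_i|^2\le\sum_l|w_l|^2\le\sum_l\Delta_l$, so every round starts with a basis of bit length bounded by a fixed polynomial. During (i), each of the fewer than $n$ subtractions from $v_i$ at most doubles $\max_l|\mu_{il}|$. Hence all numbers have polynomial length.

At termination $|w_l|^2\le2^{i-l}|w_i|^2$ for $l<i$, and so
\[
|v_i|^2\le\Big(1+\frac14\sum_{l<i}2^{i-l}\Big)|w_i|^2\le2^{i-1}|w_i|^2 .
\]
Multiplying over $i$ proves the theorem.
\end{proof}

\end{document}
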